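\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfh}{\mathsf h}

\begin{document}

\title[Abbondandolo's conjecture and the mean action gap]
{Abbondandolo's Conjecture\\ and the Mean Action Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

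\begin{abstract}
We show that a Hamiltonian diffeomorphism of $\R^{2n}$, generated by a
quadratic Hamiltonian with non-degenerate time-one map plus a term tending
to zero at infinity, has infinitely many periodic points once it has two
homologically non-trivial fixed points. This proves Abbondandolo's
conjecture for such systems and, in particular, for all maps that are linear
outside a compact set. No twist condition is imposed. When the linear part
is hyperbolic, the decay assumption can be dropped.

The proof rests on a pair-of-pants type inequality for the boundary depth of
the iterates, which forces the mean action gap to tend to zero. The same
inequality bounds from below the number of periodic orbits of every large
prime period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

We prove that, for a wide class of asymptotically linear Hamiltonian systems
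on $\R^{2n}$, one fixed point more than Morse theory requires is enough to
force infinitely many periodic points. The earlier results of this kind in
dimensions greater than two depend on a twist between a fixed point and
infinity. Our argument needs no twist and makes no use of indices. Its main
ingredient is a general fact about iterations, valid regardless of how many
periodic points the map has: the boundary depth of the $k$th iterate is
$o(k)$, and often $O(\log k)$.

We begin with the history of the problem.

A Hamiltonian system that is asymptotically linear and non-degenerate at
infinity always has a one-periodic orbit. This goes back to Amann and Zehnder
\cite{AZ} and Conley and Zehnder \cite{CZ}. Linear systems show that there may
be no other periodic orbit of integer period. Abbondandolo \cite{Ab:book}
conjectured that a second one-periodic orbit, subject to a suitable
non-degeneracy condition, forces infinitely many subharmonics. The conjecture
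is modeled on the planar case, see \cite{Ab:2D}, which is closely tied to the
Poincar\'e--Birkhoff theorem and to Franks' theorem \cite{Fr}. It is also the
Euclidean counterpart of the Hofer--Zehnder conjecture \cite{HZ}. The
homological form of the latter was proved by Shelukhin \cite{Sh} for a class
of closed manifolds including $\C\mathbb P^n$. We refer to \cite{BSWX,CGG} for
recent progress on closed manifolds and for Reeb flows.

In higher dimensions, the first results are due to G\"urel \cite{Gu}. She
considered compactly supported perturbations of hyperbolic quadratic forms,
under some restrictions on the eigenvalues. Masci \cite{Ma} treated unitary
linear parts with a decaying non-linear term, and Li \cite{Li} treated maps
equal to a non-degenerate linear map outside a compact set. These works assume
that some homologically non-trivial fixed point is a \emph{twist} point, i.e.,
that its mean index differs from the mean index at infinity. The index of its
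iterates then drifts away from the degree of the total homology. When all mean
indices agree, there is no drift to exploit.

Our strategy has a parallel in the work of Ginzburg and G\"urel \cite{GG:rev} on
the Conley conjecture. They use the pair-of-pants product to relate different
iterates of a map and to show that its spectral invariants, divided by the
order of iteration, converge. If there are only finitely many periodic orbits,
these normalized invariants range in a finite set, and hence must reach their
limit. A strict Lusternik--Schnirelmann inequality shows that they cannot.

We borrow the finiteness step, with the boundary depth in place of the
spectral invariant. The product itself is of little use in $\R^{2n}$. For a
hyperbolic linear part, for instance, it vanishes on the total homology for
degree reasons. What survives is the underlying operation of joining several
loops into one. We carry it out by a linear deformation of the boundary
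conditions, and show that it changes the action by a small amount in
\emph{both} directions. As a result, sub-additivity is replaced by a much
stronger inequality, with the maximum in place of the sum. The normalized
boundary depth therefore tends to zero. With finitely many periodic points it
would have to reach zero, and a second fixed point prevents this.

Two further debts should be acknowledged. The idea of approaching
Hofer--Zehnder type problems through an upper bound on the boundary depth is
Shelukhin's \cite{Sh}. The principle that an iterated loop is best deformed one
piece at a time is familiar from the work of Bangert and Klingenberg \cite{BK}
on closed geodesics.

\subsection{Main results}

Let $H_t=Q_t+h_t$ be a smooth Hamiltonian on $V=\R^{2n}$, one-periodic in
time, where $Q_t$ is a quadratic form. We call $H$, and its time-one map
$\varphi$, \emph{asymptotically linear} if the Hessian of $h_t$ is bounded and
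$\nabla h_t(z)=o(|z|)$ as $|z|\to\infty$, both uniformly in $t$. Let
$A\in\Sp(V)$ be the time-one map of $Q$. We say that $\varphi$ is
\emph{non-degenerate at infinity} if $1$ is not an eigenvalue of $A$, and that
$A$ is \emph{tame} if all its eigenvalues of modulus one are semi-simple. We
will work under one of the following conditions, where the limits are uniform
in $t$:
\begin{itemize}
\item[(C1)] $h_t(z)\to0$ as $|z|\to\infty$;
\item[(C2)] $A$ is hyperbolic;
\item[(C3)] $A$ is tame and $|z|\,|\nabla h_t(z)|\to0$ as $|z|\to\infty$.
\end{itemize}
Note that (C1) puts no restriction on $A$, and (C2) puts no further
restriction on $h$.

An isolated fixed point $x$ of $\varphi$ has a local homology group $\HH_*(x)$
over a field $\F$; see Section \ref{sec:discrete}. This group is
one-dimensional when $x$ is non-degenerate. If $\Fix(\varphi)$ is finite, we
set
$$
\nu(\varphi;\F)=\sum_{x\in\Fix(\varphi)}\dim_\F\HH_*(x).
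$$
This number is at least one. It is greater than one when, for instance,
$\varphi$ has two non-degenerate fixed points.

\begin{Theorem}
\label{thm:main}
Let $\varphi$ be asymptotically linear and non-degenerate at infinity. Assume
that $\Fix(\varphi)$ is finite and that $\nu(\varphi;\F)>1$ for some field
$\F$. If {\rm (C1)} or {\rm (C2)} holds, then every sufficiently large prime
is the minimal period of a periodic point of $\varphi$. If {\rm (C3)} holds,
then $\varphi$ has infinitely many periodic points.
\end{Theorem}

Thus Abbondandolo's conjecture holds for all maps that are linear outside a
compact set, which is the setting of \cite{Gu,Li}, and for all asymptotically
linear maps with hyperbolic linear part. The homological assumption cannot be
omitted; see Remark \ref{rmk:necessary}. We do not reach the conjecture for
every asymptotically linear map. The case left open is that where $A$ has
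eigenvalues on the unit circle and neither (C1) nor (C3) is satisfied.

Theorem \ref{thm:main} is proved in Section \ref{sec:pf}, as a consequence of
the next result. Suppose that $1$ is not an eigenvalue of $A^k$, and let
$\beta_k$ be the boundary depth of $\varphi^k$. This is the largest amount by
which the action has to be raised to kill a homology class that eventually
dies. The precise definition is given in Section \ref{sec:prelim}.

\begin{Theorem}[Mean action gap]
\label{thm:gap}
Let $\varphi$ be asymptotically linear, and let $k$ range over the positive
integers such that $1$ is not an eigenvalue of $A^k$. The following estimates
hold uniformly in the field $\F$.
\begin{itemize}
\item[(i)] If {\rm (C2)} holds, or if $A$ is tame and $h$ is compactly
supported, then $\beta_k\leq c\,(1+\log k)$ for some constant $c$.
\item[(ii)] If {\rm (C1)} holds, then $\beta_k/k\to0$.
\item[(iii)] If {\rm (C3)} holds, then $\beta_k/k\to0$ along every sequence
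$k\to\infty$ for which the spectrum of $A^k$ stays away from $1$.
\end{itemize}
\end{Theorem}

This theorem is established in Section \ref{sec:gap}. In Section
\ref{sec:growth} we combine it with Smith theory and show that, when $\F=\Q$
and (C1) or (C2) holds, the number of periodic orbits of prime period $p$ tends
to infinity with $p$. In the setting of (i), this number is at least of order
$p/\log p$. All arguments are finite-dimensional.

\section{Preliminaries}
\label{sec:prelim}

Here we fix conventions, recall the properties of the boundary depth, and
describe the discrete action functional used in the rest of the paper.

\subsection{Conventions and notation}

All functions are smooth. Homology is taken with coefficients in a field $\F$,
which we usually suppress. The Hamiltonian vector field of a function $S$ is
given by $i_{X_S}\omega=-dS$. We say that $S$ is a \emph{generating function}
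of a symplectic map $\psi$ of a vector space if
\begin{equation}
\label{eq:gf}
\psi\big(\mu-\tfrac12X_S(\mu)\big)=\mu+\tfrac12X_S(\mu)\quad\text{for all }\mu.
\end{equation}
Such a function exists when $\sup\|D\psi-I\|<1$. A linear symplectic map $L$
without eigenvalue $-1$ has a quadratic generating function $q_L$, with
$X_{q_L}=2(L-I)(L+I)^{-1}$. This form is non-degenerate exactly when $1$ is not
an eigenvalue of $L$.

Let $\psi_\tau$ be an isotopy with Hamiltonian $G_\tau$ and with generating
functions $S_\tau$. For a suitable choice of additive constants, we have the
Hamilton--Jacobi equation
\begin{equation}
\label{eq:HJ}
\p_\tau S_\tau(\mu)=G_\tau\big(\mu+\tfrac12X_{S_\tau}(\mu)\big).
\end{equation}
Indeed, set $X=X_{S_\tau}$. Differentiating \eqref{eq:gf} in $\tau$ and in
$\mu$, we find that $(I-\frac12DX)X_{G_\tau}(\mu+\frac12X)=\p_\tau X$. Since
$DX$ is a Hamiltonian matrix, this says that the two sides of \eqref{eq:HJ}
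have the same differential. In the linear case both sides are quadratic forms,
and no constant arises.

\subsection{Filtered homology and boundary depth}

We call a function $f$ on a Euclidean space $E$ \emph{asymptotically quadratic}
if $f=q+S$, where $q$ is a non-degenerate quadratic form and
$\nabla S(\mu)=o(|\mu|)$. Then $|\nabla f(\mu)|\geq\mathit{const}\cdot|\mu|$
outside a ball. Hence the critical set of $f$ is compact and the usual
deformation lemmas of Morse theory apply. Pick $a_0$ below all critical values
and, for $a>a_0$, set
$$
\HH^a(f)=\HH_*\big(\{f<a\},\{f<a_0\}\big),\qquad
\HH^\infty(f)=\HH_*\big(E,\{f<a_0\}\big).
$$
These groups do not depend on $a_0$. The \emph{boundary depth} $\beta(f)$,
cf.\ \cite{Us}, is the infimum of the numbers $b>0$ with the following
property: for every $a$, each class in $\HH^a(f)$ that vanishes in
$\HH^\infty(f)$ already vanishes in $\HH^{a+b}(f)$. It does not exceed the
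diameter of the set of critical values. Comparing sublevel sets, we see that
\begin{equation}
\label{eq:stab}
|\beta(f)-\beta(g)|\leq2\sup|f-g|.
\end{equation}

Our deformations will change the quadratic form at infinity, so that the right
hand side of \eqref{eq:stab} is infinite. The next lemma shows that only the
critical points matter.

\begin{Lemma}
\label{lemma:deform}
Let $f_\theta=q_\theta+S_\theta$, $\theta\in[0,1]$, be a smooth family of
asymptotically quadratic functions. Assume that $\nabla S_\theta=o(|\mu|)$ and
$\p_\theta f_\theta=O(1+|\mu|^2)$ uniformly in $\theta$, and that
$|\p_\theta f_\theta|\leq c$ at all critical points of all $f_\theta$. Then
$\HH^\infty(f_0)\cong\HH^\infty(f_1)$ and $|\beta(f_0)-\beta(f_1)|\leq2c$.
\end{Lemma}

\begin{proof}
Fix $\delta>0$. The critical points of the family form a compact subset of
$[0,1]\times E$. Choose a function $\chi$ with values in $[0,1]$ that vanishes
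near this subset and is equal to one outside a bounded neighborhood of it on
which $|\p_\theta f_\theta|\leq c+\delta$. The vector field
$$
-\chi\,\p_\theta f_\theta\,\nabla f_\theta/|\nabla f_\theta|^2
$$
grows at most linearly, and so generates an isotopy $\Phi_\theta$ of $E$. We
have
$$
\p_\theta(f_\theta\circ\Phi_\theta)
=\big((1-\chi)\,\p_\theta f_\theta\big)\circ\Phi_\theta.
$$
Therefore $|f_1\circ\Phi_1-f_0|\leq c+\delta$ everywhere. Both assertions now
follow by comparing sublevel sets, as in \eqref{eq:stab}.
\end{proof}

Applying the lemma to the family $q+\theta S$, we obtain
\begin{equation}
\label{eq:total}
\dim\HH^\infty(f)=1.
\end{equation}

Next, denote by $f\oplus g$ the function $f(\mu)+g(\mu')$ on the product of the
domains of $f$ and $g$.

\begin{Lemma}
\label{lemma:sum}
For asymptotically quadratic $f$ and $g$, we have
$\beta(f\oplus g)\leq\max\{\beta(f),\beta(g)\}$.
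\end{Lemma}

\begin{proof}
By \eqref{eq:stab}, we may assume that $f$ and $g$ are Morse. The filtered
Morse complex of $f\oplus g$ is then the tensor product of those of $f$ and
$g$. By \eqref{eq:total} and Barannikov's decomposition \cite{Ba}, each factor
is a filtered direct sum of a one-dimensional complex and of acyclic
two-dimensional complexes $D$. Each $D$ has a contracting homotopy that raises
the filtration by at most $b=\max\{\beta(f),\beta(g)\}$. The tensor product of
$D$ with any filtered complex inherits such a homotopy. Hence the complex of
$f\oplus g$ is the sum of a one-dimensional complex and of complexes in which
every cycle bounds after the filtration is raised by $b$.
\end{proof}

\subsection{The discrete action}
\label{sec:discrete}

We use a variant of Chaperon's method of broken trajectories \cite{Ch}, with
generating functions of the type used by Givental \cite{Gi}; see also
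\cite{Al}.

Write $\varphi=A\psi$. Here $\psi$ is the time-one map of
$h_t\circ\varphi_Q^t$, and $\varphi_Q^t$ is the flow of $Q$. Cut $[0,1]$ into
$N$ equal parts, where $N$ is large and \emph{even}. Then
$\psi=\psi_N\circ\cdots\circ\psi_1$, and each $\psi_j$ is uniformly $C^1$-close
to the identity in the sense that $\sup\|D\psi_j-I\|$ is small. Let $S_j$ be
the generating function of $\psi_j$, obtained by integrating \eqref{eq:HJ} with
zero initial value. By \eqref{eq:gf}, $\nabla S_j(\mu)=o(|\mu|)$, and
$|\mu|\,|\nabla S_j(\mu)|\to0$ under (C3). By \eqref{eq:HJ}, $S_j\to0$ at
infinity under (C1), and $S_j$ is compactly supported when $h$ is.

The construction below makes sense for any $A\in\Sp(V)$ and any functions
$S_1,\ldots,S_N$ with $\nabla S_j=o(|\mu|)$. We extend $S_j$ periodically in
$j$, and set $A_j=A$ when $N$ divides $j$ and $A_j=I$ otherwise.

Fix positive integers $k_1,\ldots,k_m$ and a \emph{closing map} $C\in\Sp(V^m)$.
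Assume that the \emph{monodromy}
$$
M=C\circ\big(A^{k_1}\oplus\cdots\oplus A^{k_m}\big)
$$
does not have eigenvalue $1$. On the space
$E=V^{Nk_1}\oplus\cdots\oplus V^{Nk_m}$, with coordinates $w_{i,j}\in V$,
define a linear symplectic map $L$ by
$$
(Lw)_{i,j+1}=A_jw_{i,j}\ \ (1\leq j<Nk_i),\qquad
\big((Lw)_{i,1}\big)_i=C\big((Aw_{i,Nk_i})_i\big).
$$
Since $N$ is even, an eigenvector of $L$ with eigenvalue $1$ or $-1$ would give
a non-zero fixed vector $(w_{i,1})_i$ of $M$. Thus $q_L$ is defined and
non-degenerate. The \emph{discrete action} is the asymptotically quadratic
function
$$
f(\mu)=q_L(\mu)+\sum_{i,j}S_j(\mu_{i,j}).
$$

Set $\xi_{i,j}=X_{S_j}(\mu_{i,j})$ and $\mu^\pm=\mu\pm\frac12\xi$. The point
$\mu$ is critical if and only if $X_{q_L}(\mu)=-\xi$, that is, if and only if
\begin{equation}
\label{eq:crit}
\mu^-=L\mu^+.
\end{equation}
Hence a critical point consists of $m$ strands. The $i$th strand starts at
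$z_i=\mu^-_{i,1}$, receives the \emph{kicks} $\xi_{i,j}$ one after another, and
is moved by $A$ after every $N$th kick. It ends at $z_i'=A\mu^+_{i,Nk_i}$, and
the ends are joined by the condition $z=Cz'$.

Suppose that $L=L_\theta$ varies in a family generated by quadratic
Hamiltonians $G_\theta$. By \eqref{eq:HJ}, at a critical point we have
\begin{equation}
\label{eq:speed}
\p_\theta f_\theta(\mu)=G_\theta(\mu^-).
\end{equation}
In particular, if only $C$ varies, the right hand side is the value at $z$ of
the Hamiltonian generating $C_\theta$.

For $m=1$, $k_1=k$ and $C=I$, we denote the discrete action by $f_k$ and set
$$
\beta_k=\beta(f_k).
$$
When the functions $S_j$ come from $\varphi$, the critical points of $f_k$
correspond to the fixed points $z$ of $\varphi^k$. Linearizing \eqref{eq:crit}
identifies the kernel of the Hessian with $\ker(D\varphi^k(z)-I)$. The function
$f_k$ is invariant under the action of $\Z/k$ that shifts the index $j$ by $N$.
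The fixed subspace of this action is the diagonal copy of $V^N$, and $f_k$
restricts to $kf_1$ on it. Thus a critical point $x$ of $f_1$ gives a critical
point $x^k$ of $f_k$, and
\begin{equation}
\label{eq:hom}
f_k(x^k)=kf_1(x).
\end{equation}

The \emph{local homology} of an isolated critical point $x$ of a function $f$,
with $f(x)=a$, is the finite-dimensional space
$$
\HH_*(x)=\HH_*\big(\{f<a\}\cup\{x\},\{f<a\}\big).
$$
The local homology of a fixed point of $\varphi$ is that of the corresponding
critical point of $f_1$. It is the finite-dimensional model of the local Floer
homology studied in \cite{GG:gap}, but we will not need to compare the two.

Assume that $\Fix(\varphi)$ is finite. Call $k$ \emph{admissible} if $1$ is not
an eigenvalue of $A^k$, and no eigenvalue $\lambda\neq1$ of $D\varphi(x)$, for
$x\in\Fix(\varphi)$, satisfies $\lambda^k=1$. All large primes are admissible
when $\varphi$ is non-degenerate at infinity.

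\begin{Lemma}
\label{lemma:local}
If $k$ is admissible and $x^k$ is isolated, then
$\dim\HH_*(x^k)=\dim\HH_*(x)$.
\end{Lemma}

\begin{proof}
We use the following result of Gromoll and Meyer \cite{GM}. Suppose that the
gradient of a function is tangent to a submanifold through an isolated critical
point, and that the kernel of the Hessian is tangent to this submanifold. Then
the local homology groups of the function and of its restriction agree up to a
shift of degree. In our case, the gradient of $f_k$ is tangent to the fixed
subspace of $\Z/k$ by symmetry. The kernel of the Hessian lies in this subspace
because $\ker(D\varphi(x)^k-I)=\ker(D\varphi(x)-I)$.
\end{proof}

\section{Mean action gap}
\label{sec:gap}

\subsection{The splitting inequality}

Throughout this subsection and the next one, $A$ is tame. Then
$V=E^s\oplus E^u\oplus E^c$, where $E^c$ is symplectically orthogonal to
$E^h=E^s\oplus E^u$. We can identify $E^c$ symplectically with $\C^d$ so that
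$A$ acts on it by a diagonal unitary matrix. Fix an inner product on $V$ that
is standard on $\C^d$, makes the three summands orthogonal, and satisfies
$$
\|A|_{E^s}\|\leq\Lambda,\qquad\|A^{-1}|_{E^u}\|\leq\Lambda
\qquad\text{for some }\Lambda<1.
$$
Superscripts will denote the components of a vector.

We assume that there are constants $K$, $R>0$ and $\eta\geq0$ such that, for
all $j$ and $\mu$, the vectors $\xi=X_{S_j}(\mu)$ and $\mu^-=\mu-\frac12\xi$
satisfy
\begin{equation}
\label{eq:kicks}
|\xi|\leq K,\qquad\text{and}\qquad
|\xi|\leq\eta/|\mu^-|\ \text{ whenever }\ |\mu^-|\geq R.
\end{equation}
For compactly supported $S_j$ we can take $\eta=0$. Under (C3), we can take any
$\eta>0$, with $R$ depending on $\eta$ and with $K$ independent of it.

It is convenient to keep the monodromy away from resonance. Let $C_k\in\Sp(V)$
be equal to $I$ on $E^h$ and to $-A^{-k}$ on $E^c$. Denote by $g_k$ the
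discrete action with one strand of length $k$ and closing map $C_k$. Its
monodromy is $A^k$ on $E^h$ and $-I$ on $E^c$, so $g_k$ is defined for every
$k\geq1$. Set $b_k=\beta(g_k)$.

\begin{Proposition}[Splitting inequality]
\label{prop:split}
There is a constant $c$, depending only on $A$, $N$ and $K$, such that
$$
b_k\leq\max\{b_{k_1},b_{k_2},b_{k_3}\}+c\,(1+R^2+\eta k)
$$
whenever $k=k_1+k_2+k_3$ with $k_i\geq1$.
\end{Proposition}

This inequality takes over the role played in \cite{GG:rev} by the
sub-additivity of spectral invariants.

\begin{Remark}
Suppose that $A$ is unitary and $h$ is compactly supported. Then
$A^{-k}\varphi^k$ is supported in a fixed ball, and one expects a bound on
$\beta_k$ from the usual displacement energy estimates. For hyperbolic $A$,
this reasoning fails already in the plane, where the support can have area of
order $k$. In the proof below, the size of the support is irrelevant. We only
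need to control the strands at the three moments where they are cut.
\end{Remark}

\subsection{Proof of Proposition \ref{prop:split}}

We view one loop of length $k$ as three strands joined by a cyclic permutation,
and then turn this permutation into the identity. Three strands are used rather
than two because a cyclic permutation of order three is a rotation of $\R^3$.

\medskip
\emph{Step 1: Reconnecting the strands.} By definition, $g_k$ is the discrete
action with three strands of lengths $k_1,k_2,k_3$ and closing map
$$
C^0(z_1',z_2',z_3')=(C_kz_3',\,z_1',\,z_2').
$$
We deform $C^0$ separately on $(E^h)^3$ and on $(E^c)^3$.

On $(E^h)^3=E^h\otimes\R^3$, we have $C^0=I\otimes\Pi$ with
$\Pi\in\operatorname{SO}(3)$. Fix a path $O_\theta$ in $\operatorname{SO}(3)$
from $\Pi$ to $I$, and set $C^\theta=I\otimes O_\theta$. This map is symplectic
and acts by isometries on $(E^s)^3$ and on $(E^u)^3$. Hence the monodromy
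$M^\theta$ contracts $(E^s)^3$, and its inverse contracts $(E^u)^3$.

On $(E^c)^3$, the monodromy $M^0$ is unitary and $(M^0)^3=-I$. Thus
$M^0=-\exp\Xi$, where $\Xi$ is skew-Hermitian with eigenvalues in
$\{0,\pm2\pi i/3\}$. Set
$$
M^\theta=-\exp\big((1-\theta)\Xi\big),\qquad
C^\theta=M^\theta\circ\big(A^{-k_1}\oplus A^{-k_2}\oplus A^{-k_3}\big).
$$
The eigenvalues of $M^\theta$ are at distance at least $|e^{\pi i/3}-1|=1$ from
$1$. Therefore,
\begin{equation}
\label{eq:resolvent}
\big\|(I-M^\theta)^{-1}\big\|\leq1\quad\text{on }(E^c)^3.
\end{equation}

We conclude that $1$ is never an eigenvalue of the monodromy, and the discrete
action $f^\theta$ with closing map $C^\theta$ is defined for all
$\theta\in[0,1]$. Since $C^1=C_{k_1}\oplus C_{k_2}\oplus C_{k_3}$, we have
$$
f^0=g_k,\qquad f^1=g_{k_1}\oplus g_{k_2}\oplus g_{k_3}.
$$
The Hamiltonian $G_\theta$ generating $C^\theta$ satisfies
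$|G_\theta(z)|\leq c_1|z|^2$. Here and below, the constants $c_1,c_2,\ldots$
depend only on $A$, $N$ and $K$.

\medskip
\emph{Step 2: The hyperbolic components at the cut.} Consider a critical point
of $f^\theta$, with initial points $z\in V^3$ and end points $z'\in V^3$. Sum
the kicks forward in time along $E^s$ and backward in time along $E^u$. The
resulting sums are dominated by geometric series, and hence
$$
|z'^s|\leq\Lambda|z^s|+c_2,\qquad|z^u|\leq\Lambda|z'^u|+c_2.
$$
The condition $z=C^\theta z'$ gives $|z^s|=|z'^s|$ and $|z^u|=|z'^u|$. It
follows that $|z^s|$ and $|z^u|$ do not exceed $c_2/(1-\Lambda)$.

\medskip
\emph{Step 3: The elliptic component at the cut.} Set
$\rho=\max\{R,\sqrt{\eta Nk}\}$. We claim that every strand of length $l\leq k$
from $z_i$ to $z_i'$ satisfies
\begin{equation}
\label{eq:drift}
\big|z_i'^{\,c}-A^lz_i^c\big|\leq4\rho+K.
\end{equation}
To see this, follow the $E^c$-component of the strand in the frame rotating
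with $A$. We obtain a sequence of points $y_0,\ldots,y_{Nl}$ in $\C^d$, and the
left hand side of \eqref{eq:drift} is $|y_{Nl}-y_0|$. By \eqref{eq:kicks},
every step has length at most $K$, and a step starting from a point with
$|y|\geq\rho$ has length at most $\eta/\rho$. The steps of the latter type have
total length at most $\eta Nk/\rho\leq\rho$. If all steps are of this type, the
claim follows. Otherwise, look at the first and the last point with
$|y|<\rho$. We find that $|y_0|\leq2\rho$ and $|y_{Nl}|\leq2\rho+K$, which
proves \eqref{eq:drift}.

On $(E^c)^3$, the closing condition reads
$$
(I-M^\theta)z^c=C^\theta e,\qquad
e_i=z_i'^{\,c}-A^{k_i}z_i^c.
$$
Since $C^\theta$ is unitary there, \eqref{eq:resolvent} and \eqref{eq:drift}
give $|z^c|\leq\sqrt3\,(4\rho+K)$.

\medskip
\emph{Step 4: Conclusion.} By \eqref{eq:speed} and the previous two steps,
$$
|\p_\theta f^\theta|\leq c_1|z|^2\leq c_3(1+R^2+\eta k)
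$$
at every critical point of $f^\theta$. Lemmas \ref{lemma:deform} and
\ref{lemma:sum} now yield
$$
b_k\leq\beta(g_{k_1}\oplus g_{k_2}\oplus g_{k_3})+2c_3(1+R^2+\eta k)
\leq\max_ib_{k_i}+2c_3(1+R^2+\eta k).
$$
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:gap}}

We first treat tame $A$, and then reduce the remaining cases to this one. None
of the constants below depends on $\F$.

\medskip
\emph{Step 1: Iterating the splitting inequality.} Let $A$ be tame and assume
\eqref{eq:kicks}. Every $k\geq3$ is a sum of three positive integers, each at
most $k/2$. By induction, Proposition \ref{prop:split} gives
\begin{equation}
\label{eq:bk}
b_k\leq b_*+c\,(1+R^2)\log_2k+2c\,\eta k.
\end{equation}
Here $b_*$ is the larger of the diameters of the sets of critical values of
$g_1$ and $g_2$.

\medskip
\emph{Step 2: Restoring the closing map.} Assume that $1$ is not an eigenvalue
of $A^k$. Write the diagonal entries of $A^k$ on $E^c=\C^d$ as $e^{i\alpha_r}$,
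with $0<\alpha_r<2\pi$. Consider the closing maps equal to $I$ on $E^h$ and to
$\operatorname{diag}\big(e^{i\theta(\pi-\alpha_r)}\big)$ on $E^c$. They connect
$f_k$ to $g_k$. Along this path, the eigenvalues of the monodromy on $E^c$ move
toward $-1$, and so their distance to $1$ does not decrease. The generating
Hamiltonian is bounded in absolute value by $\pi|z^c|^2/2$.

Suppose first that the functions $S_j$ are compactly supported, so that
$\eta=0$. If all kicks of a critical point vanish, then $z$ is fixed by the
monodromy and $z=0$. Otherwise, the norm of the $E^c$-component is constant up
to the first non-zero kick, and $|z^c|\leq R$ by \eqref{eq:kicks}. By
\eqref{eq:speed} and Lemma \ref{lemma:deform}, we have
$|\beta_k-b_k|\leq\pi R^2$. Together with \eqref{eq:bk}, this shows that
\begin{equation}
\label{eq:log}
\beta_k\leq\mathit{const}\cdot(1+\log k)
\quad\text{for tame $A$ and compactly supported $S_j$.}
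\end{equation}

Suppose now that (C3) holds and that $|e^{i\alpha_r}-1|\geq\delta>0$ for all
$r$. The closing condition and \eqref{eq:drift} give
$|z^c|\leq(4\rho+K)/\delta$. Hence
$$
|\beta_k-b_k|\leq\pi(4\rho+K)^2/\delta^2,\qquad\rho^2\leq R^2+\eta Nk.
$$
Combining this with \eqref{eq:bk}, we see that $\limsup\beta_k/k$ is at most a
constant multiple of $\eta$, with the constant independent of $\eta$. Since
$\eta>0$ is arbitrary, (iii) follows.

\medskip
\emph{Step 3: Hyperbolic linear part.} Assume (C2). Fix a compactly supported
function $\chi$ equal to one on the unit ball. For $r\geq1$ and
$\theta\in[0,1]$, set
$$
S_j^{r,\theta}(\mu)=\big(1-\theta+\theta\chi(\mu/r)\big)S_j(\mu).
$$
We have $\nabla S_j=o(|\mu|)$ and $S_j=o(|\mu|^2)$. Hence for every $\delta>0$
there is a constant $K_\delta$, independent of $r$ and $\theta$, such that the
Hamiltonian vector field of $S_j^{r,\theta}$ has norm at most
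$\delta|\mu|+K_\delta$.

Consider a critical point of the function $f_k$ built from $S_j^{r,\theta}$,
and regard it as a periodic sequence. Summing the kicks forward along $E^s$ and
backward along $E^u$, we obtain
$$
\max_j|\mu_j|\leq c'\max_j|\xi_j|
\leq c'\big(\delta\max_j|\mu_j|+K_\delta\big),
$$
where $c'$ depends only on $A$ and $N$. Taking $\delta=1/(2c')$, we find that
all $\mu_j$ lie in a ball whose radius is independent of $k$, $r$ and $\theta$.
Fix $r$ greater than this radius. Then the $\theta$-derivative of the discrete
action vanishes at all critical points. By Lemma \ref{lemma:deform}, $\beta_k$
does not change when we replace $S_j$ by the compactly supported functions
$S_j^{r,1}$. In view of \eqref{eq:log}, this completes the proof of (i).

\medskip
\emph{Step 4: Removing Jordan blocks.} Let now $A$ be arbitrary. Let $E^c$ be
the sum of its generalized eigenspaces with eigenvalues of modulus one, and let
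$E^h$ be the sum of the other ones. On $E^c$, write $A=U\exp\sfe$, where $U$ is
semi-simple and $\sfe$ is a nilpotent Hamiltonian matrix commuting with $U$.

The centralizer of $U$ in $\Sp(E^c)$ is reductive. By the Jacobson--Morozov
theorem (see, e.g., \cite{CM}), its Lie algebra contains elements $\sfh$ and
$\sff$ such that
$$
[\sfh,\sfe]=2\sfe,\qquad[\sfh,\sff]=-2\sff,\qquad[\sfe,\sff]=\sfh.
$$
(If $\sfe=0$, we take $\sfh=\sff=0$.) Let $W_w$, $w\in\Z$, be the eigenspaces
of $\sfh$. We write $W_{<0}$, $W_{\leq0}$, etc., for the corresponding sums,
and use the same subscripts for the components of a vector. Fix a $U$-invariant
inner product for which the spaces $W_w$ are orthogonal.

Extend $\sfh$ by zero to $E^h$, let $P$ be its quadratic Hamiltonian, and set
$$
A_\eps=\exp(\eps\sfh)\,A,\qquad\eps\geq0.
$$
For $\eps>0$, the restriction of $A_\eps$ to $E^c$ is conjugate to
$U\exp(\eps\sfh)$, by the exponential of a multiple of $\sfe$. Hence $A_\eps$
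is tame. Its eigenvalues on $E^c$ have the form $\lambda e^{\eps w}$, where
$\lambda$ is an eigenvalue of $U$. Thus, if $1$ is not an eigenvalue of $A^k$,
then it is not an eigenvalue of $A_\eps^k$ for any $\eps\geq0$.

A long orbit segment of $A_\eps$ with both ends in a fixed ball can travel very
far. Nevertheless, $P$ stays bounded along it.

\begin{Lemma}
\label{lemma:P}
There is a constant $c''$, depending only on $A$ and the choices made above,
with the following property. Let $\eps\geq0$ and $T\geq1$, and suppose that
$|b|\leq R$ and $|A_\eps^Tb|\leq R$ for some $b\in E^c$. Then
$|P(A_\eps^tb)|\leq c''R^2$ for $t=1,\ldots,T$.
\end{Lemma}

\begin{proof}
We first claim that the map $W_{<0}\to W_{>0}$ given by
$v\mapsto(\exp(\sfe)v)_{>0}$ is injective. Indeed,
$\exp\sfe=\exp(\sff)\,\sigma\exp(\sff)$, where $\sigma$ is the Weyl element,
which sends $W_w$ to $W_{-w}$. The map $\exp\sff$ preserves $W_{<0}$ and
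$W_{\leq0}$. Thus, if $v\in W_{<0}$ and $\exp(\sfe)v\in W_{\leq0}$, then
$\sigma\exp(\sff)v$ lies in $W_{>0}\cap W_{\leq0}$, and $v=0$.

The commutation relations give
$$
A_\eps^t=U^t\exp(t\eps\sfh)\exp(s_t\sfe),\qquad
s_t=1+e^{-2\eps}+\cdots+e^{-2(t-1)\eps}.
$$
Set $s=s_T\geq1$ and $\gamma=\exp\big(\frac12(\log s)\,\sfh\big)$, so that
$\gamma\,\sfe\,\gamma^{-1}=s\,\sfe$. Let $v=\gamma^{-1}b$. The maps
$\gamma^{-1}$ and $\exp(-T\eps\sfh)$ do not increase the norm on $W_{\geq0}$.
Hence $|v_{\geq0}|\leq R$. Furthermore,
$$
\exp(\sfe)v=\gamma^{-1}\exp(s\sfe)\,b
=\gamma^{-1}\exp(-T\eps\sfh)\,U^{-T}A_\eps^Tb,
$$
and so $|(\exp(\sfe)v)_{>0}|\leq R$. By the claim, these two bounds imply that
$|v|\leq\mathit{const}\cdot R$.

Finally, $P$ is invariant under $U$ and under the flow of $\sfh$. Therefore,
$$
P(A_\eps^tb)=P\big(\exp(s_t\sfe)\,b\big)=P\big(\exp((s_t/s)\,\sfe)\,v\big).
$$
Since $0\leq s_t/s\leq1$, the lemma follows.
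\end{proof}

Assume that the functions $S_j$ are compactly supported. Choose $R$ so that the
$E^c$-components of $\mu_j^\pm$ have norm at most $R$ whenever the kick $\xi_j$
is non-zero. Let $f_k^\eps$ be the function $f_k$ built from $A_\eps$ and
$S_j$. By \eqref{eq:speed}, at a critical point we have
$$
\p_\eps f_k^\eps=\sum_{l=0}^{k-1}P(\mu^-_{lN+1}).
$$
If all kicks vanish, the critical point is zero. Otherwise, each of the points
$\mu^-_{lN+1}$ lies, in the cyclic order, on an orbit segment of $A_\eps$
running from one non-zero kick to the next. Lemma \ref{lemma:P} applies to the
$E^c$-component of this segment, and $|\p_\eps f_k^\eps|\leq c''R^2k$. By Lemma
\ref{lemma:deform},
\begin{equation}
\label{eq:jordan}
|\beta(f_k^\eps)-\beta(f_k^0)|\leq2c''R^2\eps k.
\end{equation}

\medskip
\emph{Step 5: Decaying perturbations.} Assume (C1) and fix $\delta>0$. Since
$S_j\to0$ at infinity, we can cut these functions off so that they become
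compactly supported and change by at most $\delta$. By \eqref{eq:stab}, this
changes $\beta_k$ by at most $2N\delta k$. The cut-off determines $R$, and we
choose $\eps>0$ with $2c''R^2\eps\leq\delta$. By \eqref{eq:jordan}, and by
\eqref{eq:log} applied to the tame map $A_\eps$,
$$
\beta_k\leq(2N+1)\delta k+\mathit{const}\cdot(1+\log k),
$$
where the constant is independent of $k$. As $\delta$ is arbitrary, this proves
(ii). \hfill$\square$

\section{Proof of the main theorem}
\label{sec:pf}

Theorem \ref{thm:main} follows by confronting Theorem \ref{thm:gap} with the
next proposition. It says that, in the absence of new periodic points, the mean
action gap takes only finitely many values and is never zero.

\begin{Proposition}
\label{prop:strict}
Assume that $\Fix(\varphi)$ is finite and $\nu(\varphi;\F)>1$. Let $k$ be
admissible and such that $\Fix(\varphi^k)=\Fix(\varphi)$. Then $\beta_k/k$ is
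the difference of two distinct critical values of $f_1$.
\end{Proposition}

\begin{proof}
The critical points of $f_k$ are exactly the points $x^k$ with
$x\in\Fix(\varphi)$. The groups $\HH^a(f_k)$ change only when $a$ crosses one
of the finitely many critical values. Hence $\beta_k$ is either zero or a
difference of two distinct critical values of $f_k$. By \eqref{eq:hom}, it
remains to show that $\beta_k\neq0$.

Suppose that $\beta_k=0$. Then $\HH^a(f_k)\to\HH^\infty(f_k)$ is injective for
every regular value $a$. The long exact sequences of the triples of sublevel
sets therefore break into short exact sequences. Using Lemma \ref{lemma:local},
we obtain
$$
\dim\HH^\infty(f_k)=\sum_{x\in\Fix(\varphi)}\dim\HH_*(x^k)=\nu(\varphi;\F)>1.
$$
This contradicts \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa>0$ be the smallest distance between distinct critical values of
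$f_1$. (There are at least two such values, by Proposition \ref{prop:strict}
with $k=1$.)

Assume (C1) or (C2). Every sufficiently large prime $p$ is admissible and, by
Theorem \ref{thm:gap}, satisfies $\beta_p/p<\kappa$. By Proposition
\ref{prop:strict}, $\Fix(\varphi^p)\neq\Fix(\varphi)$. Any point of
$\Fix(\varphi^p)\smallsetminus\Fix(\varphi)$ has minimal period $p$.

Assume now (C3), and suppose that $\varphi$ has only finitely many periodic
points. Let $m$ be a common multiple of their minimal periods and of the orders
of all roots of unity among the eigenvalues of $D\varphi(x)$,
$x\in\Fix(\varphi)$. Since $A$ is unitary on $E^c$, there is a sequence
$l_i\to\infty$ such that $A^{l_im}\to I$ on $E^c$. Set $k_i=1+l_im$. For large
$i$, the spectrum of $A^{k_i}$ stays away from $1$, the integer $k_i$ is
admissible, and $\Fix(\varphi^{k_i})=\Fix(\varphi)$. Thus
$\beta_{k_i}/k_i\geq\kappa$ by Proposition \ref{prop:strict}. This is
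impossible by part (iii) of Theorem \ref{thm:gap}.
\end{proof}

\begin{Remark}
\label{rmk:necessary}
Two fixed points alone do not suffice. Modify the Hamiltonian $H(x,y)=xy$ on
$\R^2$ near a regular point so as to create a single birth--death critical
point. The two zeros of the resulting vector field have indices $-1$ and $0$. A
closed orbit would enclose zeros of total index $1$, so there are no closed
orbits. Hence the time-one map has exactly two periodic points. The new one has
trivial local homology.
\end{Remark}

\begin{Remark}
Theorem \ref{thm:main} also accounts for twist points. If $\nu(\varphi;\F)>1$,
the theorem applies directly. If $\nu(\varphi;\F)=1$, let $x$ be the unique
homologically non-trivial fixed point. For every large prime $p$ with
$\Fix(\varphi^p)=\Fix(\varphi)$, the group $\HH_*(x^p)$ must then lie in the
degree of the total homology. By the standard index estimates, this happens for
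arbitrarily large $p$ only when $x$ is not a twist point.
\end{Remark}

\section{Growth of the number of periodic orbits}
\label{sec:growth}

Theorem \ref{thm:gap} does not assume that there are few periodic points, and
so it can also be used to count them. Let $n_p$ be the number, possibly
infinite, of periodic orbits of $\varphi$ with minimal period $p$.

\begin{Theorem}[Growth]
\label{thm:growth}
Let $\varphi$ be asymptotically linear and non-degenerate at infinity, and
assume {\rm (C1)} or {\rm (C2)}. Suppose that $\Fix(\varphi)$ is finite and
$\nu(\varphi;\Q)>1$. Then $n_p\to\infty$ as $p\to\infty$ through the primes.
If {\rm (C2)} holds, or if $A$ is tame and $h$ is compactly supported, then
there is $c>0$ such that
$$
n_p\geq c\,p/\log p
$$
for all sufficiently large primes $p$.
\end{Theorem}

The use of Smith theory for action windows is borrowed from \cite{Sh,SZ} and,
in the setting of generating functions, from \cite{Al}. We need only the
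classical inequality; see \cite[Chap.\ III]{Br}. Let $G=\Z/p$ act simplicially
on a finite-dimensional simplicial pair $(X,Y)$ with finite-dimensional
homology over $\F_p$. Then
\begin{equation}
\label{eq:smith}
\dim\HH_*(X^G,Y^G;\F_p)\leq\dim\HH_*(X,Y;\F_p).
\end{equation}
This applies to pairs of closed sublevel sets of a smooth invariant function at
regular values, since such pairs admit equivariant triangulations.

\begin{proof}
For an asymptotically quadratic function $f$ on $E$ and a regular value $a$,
set
$$
r(f,a;\F)=\dim\HH^a(f)+\dim\HH_*\big(E,\{f<a\}\big).
$$
Both pairs have finitely generated integral homology, as one sees by perturbing
$f$ to a Morse function. By \eqref{eq:total} and the long exact sequence,
\begin{equation}
\label{eq:r}
r(f,a;\F)=1+2\dim\ker\big(\HH^a(f)\to\HH^\infty(f)\big).
\end{equation}

By Proposition \ref{prop:strict} with $k=1$, the boundary depth of $f_1$ over
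$\Q$ is positive. Hence there is an open interval $J$, containing no critical
values of $f_1$, such that $r(f_1,a;\Q)\geq3$ for all $a\in J$. By the
universal coefficient theorem, $r(f_1,a;\F_p)\geq3$ for every prime $p$.

Let $p$ be a large prime, and let $\beta_p$ be the boundary depth of $f_p$ over
$\F_p$. Recall that $f_p$ restricts to $pf_1$ on the fixed subspace of $\Z/p$.
Applying \eqref{eq:smith} to both terms of $r$, we see that
$r(f_p,t;\F_p)\geq3$ for every regular value $t\in pJ$. By \eqref{eq:r}, some
non-zero class in $\HH^t(f_p)$ vanishes in $\HH^\infty(f_p)$. This class
already vanishes at the level $t+\beta_p+\frac12$, so $f_p$ has a critical
value in $[t,\,t+\beta_p+\frac12]$.

Regular values are dense. Hence every closed subinterval of $pJ$ of length
$\beta_p+1$ contains a critical value of $f_p$. By \eqref{eq:hom}, none of
these values comes from a fixed point of $\varphi$. Moreover, all points of one
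periodic orbit give the same critical value. Therefore,
$$
n_p\geq\frac{p\,|J|}{\beta_p+2}-1.
$$
Since the estimates of Theorem \ref{thm:gap} are uniform in the field, both
assertions follow.
\end{proof}

\begin{Remark}
Summing over primes, we see that in the second case of Theorem
\ref{thm:growth} the number of periodic orbits of period at most $T$ is bounded
from below by a positive multiple of $T^2/\log^2T$ for large $T$. We do not
know whether the logarithm in part (i) of Theorem \ref{thm:gap} is needed. A
uniform bound on $\beta_k$ would improve the estimate to $n_p\geq cp$.
\end{Remark}

\end{document}
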